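\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\0}{\varnothing}
\newcommand{\iden}{\mathbf{1}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short construction of flows with minimal subdynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

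\begin{abstract}
Let $\G$ be a countably infinite group. Bernshteyn and Frisch proved that, given countably many infinite sets $S_n \subseteq \G$, one can find a free subshift $X \subseteq 2^\G$ in which $S_n \cdot x$ is dense for all $n$ and all $x \in X$. More generally, the sets $S_n$ may be replaced by unbounded families of finite sets. We give a short proof of their theorem in this general form. The subshift is defined by a decreasing sequence of families of finite patterns, and a single lemma supplies both minimality and freeness. The only outside ingredient is the classical Lov\'asz Local Lemma. In particular, the argument needs no Baire category, no asymptotic separation index, no definable version of the Local Lemma, and no coding theorem to reach the two-letter alphabet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free subshifts with minimal subdynamics}

Fix a countably infinite group $\G$ with identity element $\iden$. By a \emphd{$\G$-flow} we mean a nonempty compact Hausdorff space $X$ on which $\G$ acts by homeomorphisms. The flow is \emphd{free} if no element of $\G \setminus \set{\iden}$ fixes a point. Given $S \subseteq \G$, the flow is \emphd{$S$-minimal} if $S \cdot x$ is dense in $X$ for each $x \in X$; the case $S = \G$ is ordinary minimality.

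The problem of \emph{minimal subdynamics}, posed by Frisch, Seward, and Zucker \cite{FSZ}, asks when a free flow can be minimal for each member of a prescribed family of subgroups. Extending work of Zucker \cite{Zucker}, they showed that this is possible for any countable family of infinite normal subgroups. Bernshteyn and Frisch then proved that no algebraic hypothesis is needed.

\begin{theo}[{Bernshteyn--Frisch \cite[Thm.~1.3]{BF}}]\label{theo:sets}
For any infinite sets $S_0$, $S_1$, \ldots\ $\subseteq \G$, some free $\G$-flow is $S_n$-minimal for every $n \in \N$.
\end{theo}

Their main result is a finer statement, phrased in the following terms.

\begin{defn}[$\F$-minimality]
Let $\F$ be a family of finite subsets of $\G$. We call $\F$ \emphd{unbounded} if it has members of arbitrarily large size. A subset $U$ of a $\G$-flow $X$ is \emphd{$F$-syndetic} if $F \cdot x$ meets $U$ for every $x \in X$. The flow $X$ is \emphd{$\F$-minimal} if each of its nonempty open subsets is $F$-syndetic for some $F \in \F$.
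\end{defn}

We write $2 \defeq \set{0,1}$ and let $\G$ act on the product space $2^\G$ by $(\gamma \cdot x)(\delta) \defeq x(\delta\gamma)$. A \emphd{subshift} is a nonempty closed invariant subset of $2^\G$.

\begin{theo}[{Bernshteyn--Frisch \cite[Thm.~1.10 and Corl.~1.11]{BF}}]\label{theo:main}
For any unbounded families $\F_0$, $\F_1$, \ldots\ of finite subsets of $\G$, some free subshift $X \subseteq 2^\G$ is $\F_n$-minimal for every $n \in \N$.
\end{theo}

Theorem~\ref{theo:sets} follows by letting $\F_n$ consist of all finite subsets of $S_n$. Theorem~\ref{theo:main} is also the form of the result that is applied in \cite[\S\S9--10]{BF} to disjointness of flows and to Borel complete sections. The purpose of this paper is to give a short, direct proof of it.

\subsection{Ingredients of the proof of Theorem~\ref{theo:main}}

We compare the argument with earlier work and indicate where its ideas come from.

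\subsubsection*{The original proof}
The only earlier proof we know is the one in \cite{BF}. It begins with a non-compact space of witnesses to finite asymptotic separation index, a notion due to Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMSTD}. A continuous version of the Lov\'asz Local Lemma, adapted from Bernshteyn and Weilacher \cite{BW}, provides many equivariant self-maps of that space. A Baire category argument in a space of subflows then yields a free flow with the required minimality properties. Finally, a theorem of Seward and Tucker-Drob \cite{STD} and a second category argument turn this flow into a subshift. We use none of these steps, but we keep two ideas that underlie them. A pattern should be enlarged to a finite, self-contained piece before it is copied, and the Local Lemma should be used to place well-separated copies along every translate of a large set $F$.

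\subsubsection*{Gluing properties}
A subshift is \emph{strongly irreducible} if any two patterns that occur in it can occur together whenever their domains are separated by a fixed gap. Making patterns syndetic while preserving this property is the method of Frisch and Tamuz \cite{FT}, developed further in \cite{FTVF,Zucker,FSZ}. Our construction has the same overall shape, but we only glue certain distinguished patterns, called \emph{tiles}. Every pattern that occurs in the subshift is part of a tile, though possibly of a much larger one. We also require that a tile can be extended over any given finite set while overshooting that set by a bounded amount. Extensions of finite patterns with controlled domains also appear in recent work of Li and Yang \cite{LY}, who build minimal subshifts without prescribing the sets $F$.

\subsubsection*{The Local Lemma}
Free subshifts over arbitrary countable groups were first constructed by Gao, Jackson, and Seward \cite{GJS}. Aubrun, Barbieri, and Thomass\'e \cite{ABT} reproved their existence by applying the Local Lemma to many disjoint pairs of coordinates, and we obtain freeness from the same kind of constraint. Our probability estimate is of the type used in \cite{Ber} and \cite[\S6.3]{BF}. The idea of stopping a partial assignment while enough freedom remains for a later application of the Local Lemma goes back to Beck \cite{Beck}; see also \cite{FG,BW}.

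\subsubsection*{What is new}
Our contribution is the choice of axioms for tiles (Definition~\ref{defn:tiles}) and the proof that they survive the addition of one constraint of Local Lemma type (Lemma~\ref{lemma:refine}). Constraints can therefore be imposed one at a time, each by an ordinary existence argument, with no interaction between the estimates at different stages.

\section{Outline of the proof of Theorem~\ref{theo:main}}\label{sec:outline}

\subsection{Tile systems}

We identify a partial function from $\G$ to $2$ with its graph, so the symbols $\subseteq$, $\cup$, $\cap$, and $\setminus$ have their usual meaning. A \emphd{pattern} is such a function $p$ with finite domain, and its \emphd{size} is $|p| = |\dom(p)|$. The \emphd{translate} of $p$ by $\gamma \in \G$ is
\[
p\gamma \,\defeq\, \set{(\delta\gamma, a) \,:\, (\delta, a) \in p}.
\]
Thus, for $x \in 2^\G$, we have $p \subseteq \gamma \cdot x$ if and only if $p\gamma \subseteq x$.

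A \emphd{gap} is a finite set $\Phi \subset \G$ with $\iden \in \Phi = \Phi^{-1}$. Partial functions $s$ and $t$ are \emphd{$\Phi$-apart} if $\dom(s) \cap \Phi\,\dom(t) = \0$. This relation is symmetric, and it is preserved when $s$ and $t$ are translated by the same element.

\begin{defn}[Tile systems]\label{defn:tiles}
A \emphd{tile system} with gap $\Phi$ is a set $\T$ of patterns, called \emphd{tiles}, that is closed under translation and has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every pattern of size at most $2$ belongs to $\T$.
\item\label{T2} If patterns $s$ and $t$ are $\Phi$-apart, then $s \cup t \in \T$ if and only if $s \in \T$ and $t \in \T$.
\item\label{T3} For each $t \in \T$ and each finite set $E \subset \G$ containing $\dom(t)$, there is $t' \in \T$ such that
\[
t \subseteq t' \qquad \text{and} \qquad E \subseteq \dom(t') \subseteq \Phi E.
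\]
\end{enumerate}
\end{defn}

For example, the set of all patterns is a tile system with gap $\set{\iden}$. In general, a restriction of a tile need not be a tile. To a tile system $\T$ we associate the set
\[
X(\T) \,\defeq\, \set{x \in 2^\G \,:\, \text{every pattern contained in $x$ is contained in some tile of $\T$}}.
\]
This set is closed and invariant. It is also nonempty: by \ref{T1} and \ref{T3}, there is an increasing sequence of tiles whose domains exhaust $\G$, and its union lies in $X(\T)$. Hence $X(\T)$ is a subshift.

\subsection{The refinement lemma and the derivation of Theorem~\ref{theo:main}}

The next lemma says that, given many small tiles that do not overlap too much, we can force every point to contain one of them.

\begin{lemma}[Refinement]\label{lemma:refine}
For every tile system $\T$ and every integer $\ell \geq 1$, there is $N \in \N$ with the following property. Let $F$ be a finite set with $|F| \geq N$, and let $(c_\sigma)_{\sigma \in F}$ be nonempty tiles of $\T$ of size at most $\ell$ such that each element of $\G$ lies in $\dom(c_\sigma)$ for at most $\ell$ indices $\sigma$. Then there is a tile system $\T' \subseteq \T$ such that every $x \in X(\T')$ contains $c_\sigma$ for some $\sigma \in F$.
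\end{lemma}

The gap of $\T'$ is allowed to be larger than that of $\T$. Before proving the lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
A \emphd{task} is either an element $g \in \G \setminus \set{\iden}$ or a pair $(n,q)$, where $n \in \N$ and $q$ is a nonempty pattern. List the tasks in a sequence. We define tile systems $\T_0 \supseteq \T_1 \supseteq \cdots$, starting with the set $\T_0$ of all patterns. To pass from $\T_j$ to $\T_{j+1}$, we look at the $j$-th task.
\begin{itemize}
\item Suppose the task is $g$. For $\sigma \in \G$, the pattern $c_\sigma \defeq \set{(\sigma, 0), (\sigma g, 1)}$ is in $\T_j$ by \ref{T1}, and each element of $\G$ lies in two of the sets $\dom(c_\sigma)$. Let $\T_{j+1}$ be given by Lemma~\ref{lemma:refine} with $\ell = 2$ and a sufficiently large finite set $F \subset \G$. Each $x \in X(\T_{j+1})$ then satisfies $x(\sigma) \neq x(\sigma g)$ for some $\sigma$, so $g \cdot x \neq x$.

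\item Suppose the task is $(n,q)$. If no tile of $\T_j$ contains $q$, let $\T_{j+1} \defeq \T_j$. Otherwise, pick $p \in \T_j$ with $q \subseteq p$ and let $c_\sigma \defeq p\sigma$. Each element of $\G$ lies in $|p|$ of the sets $\dom(c_\sigma)$. Let $\T_{j+1}$ be given by Lemma~\ref{lemma:refine} with $\ell = |p|$ and a sufficiently large set $F \in \F_n$, which exists since $\F_n$ is unbounded. For each $x \in X(\T_{j+1})$, there is then $\sigma \in F$ with $q \subseteq p \subseteq \sigma \cdot x$.
\end{itemize}
By compactness, $X \defeq \bigcap_{j} X(\T_j)$ is a subshift. The tasks of the first kind ensure that it is free. Now let $n \in \N$ and let $U \subseteq X$ be nonempty and open. Choose a nonempty pattern $q$ such that
\[
\0 \,\neq\, \set{x \in X \,:\, q \subseteq x} \,\subseteq\, U,
\]
and say $(n,q)$ is the $j$-th task. As $X \subseteq X(\T_j)$, some tile of $\T_j$ contains $q$. Therefore a set $F \in \F_n$ was chosen at this stage, and $U$ is $F$-syndetic in $X$.
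\end{proof}

\subsection{Plan for the rest of the paper}

We state the Local Lemma in \S\ref{sec:LLL} and prove Lemma~\ref{lemma:refine} in \S\ref{sec:refine}. The idea is as follows. At each location in $\G$ we offer $m^2$ options, namely translates of $m^2$ of the tiles $c_\sigma$. A tile is kept in $\T'$ if, at each location, it either contains an option or leaves $m$ options open. To extend such a tile, we use the Local Lemma to realize one out of every $m$ open options. Near the old tile, this realizes at least one option per location, and we add these options to the tile. Far from it, this realizes at least $m$ options per location, and we take care not to obstruct them.

\section{The Lov\'asz Local Lemma}\label{sec:LLL}

We use the following standard form of the lemma of Erd\H{o}s and Lov\'asz \cite{EL}, in which $\mathsf{e}$ is Euler's number.

\begin{theo}[Lov\'asz Local Lemma]\label{theo:LLL}
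Let $A$ be a nonempty finite set, and equip $A^\G$ with the uniform product measure. Let $(B_j)_{j \in J}$ be subsets of $A^\G$ such that membership in $B_j$ depends only on the coordinates in a nonempty finite set $V_j \subset \G$. Suppose that each $B_j$ has probability at most $\rho$, and that each $V_j$ meets $V_k$ for at most $d$ indices $k \in J$, including $k = j$. If $\mathsf{e}\rho d \leq 1$, then some point of $A^\G$ lies in none of the sets $B_j$.
\end{theo}

For finite $J$, this is a special case of \cite[Corl.~5.1.2]{AS}. The general case follows because the sets $B_j$ are open and $A^\G$ is compact.

\section{Proof of Lemma~\ref{lemma:refine}: Refining a tile system}\label{sec:refine}

\subsection{Definition of the new system}

Let $\Phi$ be a gap for $\T$ and put $b \defeq \ell\,|\Phi^2|$, where $\Phi^2 = \Phi\Phi$. Choose an integer $m \geq 2$ so large that
\begin{equation}\label{eq:m}
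\mathsf{e}\,(1 - 3^{-b})^m\, m^3 b^2 \,\leq\, 1.
\end{equation}
We show that $N \defeq m^2b^2$ works.

Let $(c_\sigma)_{\sigma \in F}$ be as in the lemma. The sets $\Phi^2\,\dom(c_\sigma)$ are nonempty and have size at most $b$, and each element of $\G$ lies in at most $b$ of them. So each of them meets at most $b^2$ of them, itself included, and we can greedily select $m^2$ that are pairwise disjoint. Denote the corresponding tiles by $c_1$, \ldots, $c_{m^2}$, and let
\[
W_i \,\defeq\, \Phi^2\,\dom(c_i), \qquad W \,\defeq\, W_1 \sqcup \ldots \sqcup W_{m^2}, \qquad \Phi' \,\defeq\, \Phi W W^{-1} \Phi.
\]
Note that $\Phi'$ is a gap containing both $\Phi$ and $WW^{-1}$.

Say that a pattern $c$ \emphd{fits} a pattern $t$ if $c \setminus t$ and $t$ are $\Phi$-apart. We observe that
\begin{equation}\label{eq:fit}
\text{if $c$, $t \in \T$ and $c$ fits $t$, then $c \setminus t \in \T$ and $t \cup c \in \T$.}
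\end{equation}
Indeed, apply \ref{T2} first to $c = (c \cap t) \cup (c \setminus t)$ and then to $t \cup c = t \cup (c \setminus t)$.

Call a pattern $t$ \emphd{good at} $\gamma \in \G$ if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{good:a} $c_i\gamma \subseteq t$ for some $i$;
\item\label{good:b} $c_i\gamma$ fits $t$ for at least $m$ indices $i$.
\end{enumerate}
This depends only on the restriction of $t$ to $W\gamma$. Moreover, $c_i\gamma$ fits $t$ whenever $\dom(t)$ is disjoint from $W_i\gamma$. Define
\[
\T' \,\defeq\, \set{t \in \T \,:\, \text{$t$ is good at every $\gamma \in \G$}}.
\]

Suppose $x \in X(\T')$, and take $t \in \T'$ containing the restriction of $x$ to $W$. Since $\dom(c_i) \subseteq \dom(t)$, the tile $c_i$ can fit $t$ only if $c_i \subseteq t$. As $t$ is good at $\iden$, it therefore contains some $c_i$, and so does $x$. It remains to show that $\T'$ is a tile system with gap $\Phi'$.

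\subsection{Translation invariance and properties \ref{T1} and \ref{T2}}

A pattern $t$ is good at $\gamma$ if and only if $t\delta$ is good at $\gamma\delta$, so $\T'$ is closed under translation.

If $|t| \leq 2$, then $t \in \T$, and for each $\gamma$ the domain of $t$ meets at most two of the disjoint sets $W_i\gamma$. Hence $c_i\gamma$ fits $t$ for at least $m^2 - 2 \geq m$ indices $i$. This proves \ref{T1}.

Let $s$ and $t$ be $\Phi'$-apart. As $WW^{-1} \subseteq \Phi'$, each set $W\gamma$ is disjoint from the domain of at least one of them. That one is good at $\gamma$, and the other has the same restriction to $W\gamma$ as $s \cup t$. So $s \cup t$ is good at $\gamma$ if and only if both $s$ and $t$ are. Since $\T$ satisfies \ref{T2} and $\Phi \subseteq \Phi'$, this proves \ref{T2} for $\T'$.

\subsection{The extension property \ref{T3}}

Fix $t \in \T'$ and a finite set $E \supseteq \dom(t)$. For each $\gamma \in \G$, divide the indices $i$ for which $c_i\gamma$ fits $t$ into disjoint sets of size $m$, discarding fewer than $m$ leftover indices. We call these sets the \emphd{blocks} at $\gamma$.

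Say that a partial function $\omega$ from $\G$ to $2$ \emphd{isolates} a pattern $v$ if the restriction of $\omega$ to $\Phi^2\,\dom(v)$ equals $v$. Equivalently, $v \subseteq \omega$, and $\omega \setminus v$ is $\Phi^2$-apart from $v$.

\begin{claim}\label{claim:omega}
There is a partial function $\omega$ from $\G$ to $2$ such that, for every $\gamma \in \G$, each block at $\gamma$ contains an index $i$ for which $\omega$ isolates $c_i\gamma \setminus t$.
\end{claim}

\begin{proof}
Regard partial functions as points of $\set{0,1,\ast}^\G$, where $\ast$ means ``undefined,'' and pick $\omega$ uniformly at random. For a block $I$ at $\gamma$, let $B_{\gamma,I}$ be the event that $\omega$ isolates none of the patterns $c_i\gamma \setminus t$ with $i \in I$. Isolating $c_i\gamma \setminus t$ means taking prescribed values on a subset of $W_i\gamma$, which has probability at least $3^{-b}$. The sets $W_i\gamma$, $i \in I$, are disjoint, so $B_{\gamma,I}$ has probability at most $(1-3^{-b})^m$.

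The event $B_{\gamma,I}$ depends only on the coordinates in $V_{\gamma,I} \defeq \bigcup_{i \in I} W_i\gamma$, a set of size at most $mb$. Each element of $\G$ lies in $W_i\gamma$ for at most $m^2b$ pairs $(i,\gamma)$, and each index $i$ belongs to at most one block at $\gamma$. Hence $V_{\gamma,I}$ meets $V_{\gamma',I'}$ for at most $m^3b^2$ pairs $(\gamma',I')$. By \eqref{eq:m} and Theorem~\ref{theo:LLL}, some $\omega$ avoids all the events $B_{\gamma,I}$.
\end{proof}

Fix $\omega$ as in Claim~\ref{claim:omega}, and call a pair $(i,\gamma)$ \emphd{successful} if $c_i\gamma$ fits $t$ and $\omega$ isolates $c_i\gamma \setminus t$. Let
\[
u \,\defeq\, \bigcup \big\{c_i\gamma \setminus t \,:\, \text{$(i,\gamma)$ is successful and $W\gamma \cap E \neq \0$}\big\}.
\]
This is a finite union, since $W\gamma$ meets $E$ only when $\gamma \in W^{-1}E$. For the same reason, $\dom(u) \subseteq WW^{-1}E$.

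Each term of the union is isolated by $\omega$ and belongs to $\T$ by \eqref{eq:fit}. If $\omega$ isolates two tiles $v$, $v' \in \T$, then it isolates $v \cup v'$. Moreover, $v'$ fits $v$ because $v' \setminus v \subseteq \omega \setminus v$, so $v \cup v' \in \T$ by \eqref{eq:fit}. By induction, $u \in \T$ and $\omega$ isolates $u$. Each term is also $\Phi$-apart from $t$, so $t \cup u \in \T$ by \ref{T2}. Now property \ref{T3} of $\T$, applied to $t \cup u$ and the set $E \cup \dom(u)$, gives $t' \in \T$ such that $t \cup u \subseteq t'$ and
\begin{equation}\label{eq:domain}
E \,\subseteq\, \dom(t') \,\subseteq\, \Phi\big(E \cup \dom(u)\big) \,\subseteq\, \Phi' E.
\end{equation}
We finish by checking that $t'$ is good at every $\gamma \in \G$.

\smallskip
\noindent\emph{Case 1: $W\gamma \cap E \neq \0$.} Recall that $t$ is good at $\gamma$. If it satisfies \ref{good:a}, then so does $t'$. If it satisfies \ref{good:b}, then there is at least one block at $\gamma$, and hence a successful pair $(i,\gamma)$. In that case $c_i\gamma \subseteq t \cup u \subseteq t'$, so again $t'$ satisfies \ref{good:a}.

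\smallskip
\noindent\emph{Case 2: $W\gamma \cap E = \0$.} Here all $m^2$ tiles $c_i\gamma$ fit $t$, and $c_i\gamma \setminus t = c_i\gamma$. So there are $m$ blocks at $\gamma$, and $(i,\gamma)$ is successful for at least $m$ indices $i$. For each such $i$, consider the domain of $c_i\gamma \setminus t'$. It is disjoint from $\Phi^2\,\dom(u)$, because $c_i\gamma \setminus t' \subseteq \omega \setminus u$ and $\omega$ isolates $u$. It is disjoint from $\Phi^2 E$, because $W_i\gamma \cap E = \0$. By \eqref{eq:domain}, it is therefore disjoint from $\Phi\,\dom(t')$. This means that $c_i\gamma$ fits $t'$, so $t'$ satisfies \ref{good:b}.

\smallskip
Thus $t' \in \T'$, and \eqref{eq:domain} gives \ref{T3} for $\T'$. This completes the proof of Lemma~\ref{lemma:refine}, and with it the proof of Theorem~\ref{theo:main}. \qed

\end{document}
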